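\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\NS}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\FEmb}{FEmb}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\coker}{coker}

\title[The optimal range for tight convex disks]{The optimal range of the $h$-principle for tight convex disks in overtwisted contact $3$-manifolds}
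\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a convex disk with tight germ and Legendrian boundary $\Lambda$ in a closed overtwisted contact $3$-manifold, and put $m=\frac12(-1-\tb(\Lambda)-|\rot(\Lambda)|)$. We prove that the space of disks with the boundary and characteristic foliation of $D$ satisfies the $h$-principle on $\pi_i$ for all $i<m$. This range is optimal: there is an overtwisted structure on $\RP^3$ in which the $h$-principle fails on $\pi_m$ for every such disk. The same results hold, one degree higher, for Legendrian unknots in a Darboux ball. This disproves two conjectures of Farias, Fern\'andez, Presas and S\'anchez-Arellano, and shows that their $1$-parametric theorem for tight disks needs the hypothesis $m\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

Eliashberg's $h$-principle \cite{El89} holds with any number of parameters, provided that an overtwisted disk is kept fixed. Chekanov and Vogel \cite{Vo} showed that this proviso matters. Consequently, a family of objects in an overtwisted manifold need not be flexible even if each of its members has overtwisted complement.

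Farias, Fern\'andez, Presas and S\'anchez-Arellano \cite{FFPS} studied this problem for convex disks with Legendrian boundary. Their main theorem is a $1$-parametric $h$-principle, stated for disks that have a tight germ or violate the Bennequin inequality. They conjectured that it holds in all degrees. Fern\'andez \cite{Fe} proved this when the inequality is violated, and when the ambient manifold is strongly overtwisted. For tight disks in a general overtwisted manifold we know of no earlier result beyond one parameter. Here we find the optimal range in that case.

\subsection{Main results}
Let $(M,\xi)$ be a closed connected cooriented contact $3$-manifold. Let $D\subseteq M$ be a convex disk with Legendrian boundary $\Lambda$ and characteristic foliation $\F$. We call a surface \emph{tight} if it has a tight neighborhood. As in \cite{FFPS}, consider the inclusion
\begin{equation}\label{eq:main}
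\Emb(D,\F,(M,\xi),\mathrm{rel}\,\partial)\hookrightarrow\FEmb(D,\F,(M,\xi),\mathrm{rel}\,\partial).
\end{equation}
The left side consists of the embeddings that induce $\F$ and are fixed near $\Lambda$. The right side consists of the germs of formal isocontact embeddings along $D$, also fixed near $\Lambda$.

If $D$ is tight, then $\Lambda$ is obtained from the standard unknot by $a$ positive and $b$ negative stabilizations. Set
\[
m=\min(a,b)=\tfrac12\big(-1-\tb(\Lambda)-|\rot(\Lambda)|\big).
\]

\begin{theorem}\label{thm:main}
Let $(M,\xi)$ be overtwisted and $D$ tight. Then \eqref{eq:main} is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_i$ for all $i$. In particular, it is $m$-connected.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an overtwisted contact structure on $\RP^3$ such that, for every tight convex disk $D$ with Legendrian boundary, \eqref{eq:main} is not injective on $\pi_m$.
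\end{theorem}

Theorem \ref{thm:main} recovers the tight case of \cite[Theorem 1.1]{FFPS} for $m=1$ and strengthens it for $m\geq2$. Theorem \ref{thm:sharp} disproves \cite[Conjecture 1.12]{FFPS} for every tight $\F$.

\begin{remark}
For $m=0$, Theorem \ref{thm:sharp} gives formally isotopic disks that are not contact isotopic relative to the boundary. This contradicts \cite[Theorem 1.1]{FFPS} as stated. The proof of \cite[Proposition 4.5]{FFPS} uses that a bypass triangle splits into tight layers. When $m=0$ there is only one tight dividing set with the given invariants, and every bypass triangle passes through an overtwisted disk.
\end{remark}

The main step towards Theorem \ref{thm:main} is that the space of positive bypasses along $\Lambda$ is $(a-1)$-connected (Theorem \ref{thm:bypass}). A spanning disk has $a$ more negative saddles than interior sinks. We show that it takes $a$ parameters to prevent these saddles from forming an arc across the disk. Such an arc, completed to a sphere, yields either an overtwisted disk or a contractible choice of bypasses.

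Theorem \ref{thm:sharp} is detected by a Stiefel--Whitney class of a bundle built from the negative singularities. The range and the bundle were suggested by the work of Segal \cite{Se} and Cohen--Jones \cite{CJ} on rational maps, although we do not use their results.

\subsection{Legendrian unknots}
Let $\mathcal L(\Lambda)\subseteq F\mathcal L(\Lambda)$ be the components of $\Lambda$ in the spaces of Legendrian and formal Legendrian embeddings.

\begin{corollary}\label{cor:unknots}
Let $\Lambda$ be a Legendrian unknot in a Darboux ball of an overtwisted $(M,\xi)$. Then $\pi_i\mathcal L(\Lambda)\to\pi_iF\mathcal L(\Lambda)$ is bijective for $i\leq m$ and surjective for all $i$. In the manifold of Theorem \ref{thm:sharp} it is not injective for $i=m+1$.
\end{corollary}

Thus \cite[Conjecture 1.13]{FFPS} is false as well.

\subsection{Further questions}
Our range is the best one valid in all overtwisted manifolds, but a particular manifold can do better \cite{Fe}. We do not determine the exact range for overtwisted $3$-spheres. In particular, we neither prove nor disprove the case $m=0$ of the statements of \cite{FFPS} about $\NS^3$.

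\subsection{Outline}
Section \ref{sec:prelim} collects known results and introduces spaces of bypasses. Section \ref{sec:fol} puts families of characteristic foliations in general position, and Section \ref{sec:bypass} uses this to construct families of bypasses. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Theorem \ref{thm:sharp} and Corollary \ref{cor:unknots} are proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex surfaces and $h$-principles}
We use the basic theory of convex surfaces \cite{Gi91,Ho}: genericity, Legendrian realization, the tightness criterion, and Giroux's realization theorem with parameters. We also use the uniqueness of tight balls \cite{El92}, the classification of Legendrian unknots \cite{EF}, and Colin's theorem that gluing along convex spheres preserves tightness \cite{Co}. The last result implies that a tight disk in an overtwisted manifold has overtwisted complement.

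A \emph{retrograde connection} is a leaf going from a negative singular point to a positive one. By Giroux's crossing lemma \cite[Lemme 2.14]{Gi00}, a retrograde connection between nondegenerate saddles breaks to a definite side when the surface is pushed up, and to the other side when it is pushed down. On an otherwise Morse--Smale surface, crossing it is a bypass attachment \cite{Gi00,HH}. Connections with distinct saddles have disjoint attaching arcs. A bypass between two tight convex spheres is trivial.

\begin{theorem}[Eliashberg \cite{El89}]\label{thm:El}
Let $A\subseteq M$ be compact with connected complement. Suppose that a compact family of plane fields is contact near $A$ and has a fixed overtwisted disk $\Delta\subseteq M\setminus A$. Then it is homotopic to a family of contact structures, relative to $A\cup\Delta$ and to any closed set of parameters where it is already contact.
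\end{theorem}

A consequence is that disjoint overtwisted disks are contact isotopic \cite[Theorem 3.3]{FFPS}. A knot is called \emph{long} if it is fixed near a base point.

\begin{theorem}[Fern\'andez--Mart\'inez-Aguinaga--Presas \cite{FMP}]\label{thm:FMP}
The space of long Legendrian unknots in the tight $\NS^3$ with given invariants satisfying $\tb+|\rot|=-1$ is weakly contractible.
\end{theorem}

The next result is the parametric Fuchs--Tabachnikov theorem. See \cite[Proposition 3.4 and the discussion after it]{Mu}, \cite[Section 4]{CdP} and \cite[Theorem 2.8]{dPN}.

\begin{theorem}\label{thm:FT}
Consider a family of long formal Legendrian knots, parametrized by a ball and Legendrian over its boundary. After sufficiently many stabilizations of both signs, it is homotopic relative to the boundary to a family of long Legendrian knots.
\end{theorem}

\begin{theorem}[Chekanov, Vogel \cite{Vo}]\label{thm:Vo}
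Some contact structure on $\NS^3$ has two overtwisted disks that are not contact isotopic.
\end{theorem}

\subsection{Homotopy fibers}
For a finite subcomplex $A\subseteq M$, let $\C(A)\subseteq F\C(A)$ be the spaces of contact structures and of plane fields equal to $\xi$ near $A$. Let $\X(A)$ be the homotopy fiber of this inclusion over $\xi$.

For $A\subseteq A'$, let $E(A',A)$ be the space of germs along $A'$ of isocontact embeddings into $M$ that are the inclusion near $A$. Let $\Phi(A',A)$ be the homotopy fiber of the map from $E(A',A)$ to its formal counterpart. By isotopy extension and Gray stability, the map from $E(A',A)$ to smooth embeddings has the same homotopy fiber as $\C(A')\to\C(A)$. The same is true formally. Hence
\[
\Phi(A',A)\simeq\hofib\big(\X(A')\to\X(A)\big),
\]
and for $A\subseteq A'\subseteq A''$ there is a fiber sequence $\Phi(A'',A')\to\Phi(A'',A)\to\Phi(A',A)$.

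Suppose that a contact isotopy maps $A$ and $A'$ into themselves and eventually pushes $A'$ into any given neighborhood of $A$. Then $\C(A')\simeq\C(A)$. This applies to a Darboux ball and a point in it, and to a standard neighborhood of a Legendrian knot and the knot. A tight disk $D$ has a basis of neighborhoods that are Darboux balls. So $\X(D)\simeq\X(p)$ for $p\in\Lambda$. It follows that $\X(\Lambda)\to\X(p)$ has a homotopy section and, as in \cite{FMP,FFPS}, that
\begin{equation}\label{eq:loop}
\Phi(D,\Lambda)\simeq\Omega\Phi(\Lambda,p).
\end{equation}
The left side is the homotopy fiber of \eqref{eq:main}.

\subsection{Spaces of bypasses}
Our model \emph{bypass} is a half-disk $H$ with Legendrian boundary and four singular points. Its attaching arc $\alpha_0\subseteq\Lambda$ joins two sinks through a source. Its other side joins the same sinks through a negative saddle. Thus $H$ exhibits $\Lambda$ as a positive stabilization.

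We fix the germ of $H$ along $\alpha_0$ and transport it to other arcs of $\Lambda$ by contact isotopies preserving $\Lambda$. Given disjoint arcs $\alpha_i$, $i\in I$, and an open set $W$, let $\B(I;W)$ be the space of tuples of disjoint bypasses in $W$. The $i$-th one is required to meet $\Lambda$ exactly in $\alpha_i$, with the fixed germ. The corresponding smooth and formal spaces are contractible, since $H$ collapses onto $\alpha_0$.

\begin{lemma}\label{lem:contr}
The space $\B(I;W)$ is weakly contractible in the following cases.
\begin{enumerate}
\item[(a)] $W$ is the complement of a nonempty finite collection of disjoint overtwisted disks in $M\setminus\Lambda$.
\item[(b)] $\Lambda$ is the standard unknot in the tight $\NS^3$ with $c\geq|I|$ positive stabilizations, and $W$ is the complement of finitely many disjoint Darboux balls, each missing $\Lambda$ or meeting it in a diameter.
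\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\Lambda\cup(M\setminus W)$, and let $A'$ be the union of $A$ with a tuple of half-disks carrying the model germ. Then $\B(I;W)$ is the homotopy fiber of $\C(A')\to\C(A)$. So (a) follows from Theorem \ref{thm:El}; compare \cite{FF}.

In (b), the balls that meet $\Lambda$ contract into $\Lambda$ and can be omitted from both $A$ and $A'$. Omitting a ball that misses $\Lambda$ does not change the homotopy fiber either. Indeed, both old spaces are the fibers of the new ones under evaluation of the plane field at the center of the ball. We may therefore take $W=\NS^3$. Then $\B(I;W)$ is the fiber of the stabilization map between the spaces of long unknots with $c-|I|$ and $c$ positive stabilizations. Both spaces are contractible by Theorem \ref{thm:FMP}.
\end{proof}

Note that a Legendrian arc with $c$ disjoint bypasses attached has arbitrarily small neighborhoods of type (b), with a single ball removed.

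The next lemma is a version of the classical approximate selection argument.

\begin{lemma}\label{lem:select}
Let $\xi_k$, $k\in K$, be contact structures that agree near $\Lambda$, with $K$ a finite complex. Let $K_i\subseteq K$ be finitely many subcomplexes, and put $I(k)=\{i:k\in K_i\}$. Let $A\subseteq K\times M$ be closed. Suppose that each fiber $A_k$ has arbitrarily small neighborhoods $W$ such that $\B(I;W)$ is weakly contractible for $\xi_k$ and all $I\subseteq I(k)$. Then every neighborhood of $A$ contains continuous families of pairwise disjoint bypasses $H_i(k)$, $k\in K_i$, attached along $\alpha_i$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a neighborhood of $A$. By Gray stability, $K$ is covered by the interiors of finitely many compact sets $O_l$ with the following property. Over $O_l$ there is a trivial family of open contact manifolds $W_l(k)$ as in the hypothesis, with $A_k\subseteq W_l(k)\subseteq\mathcal W_k$. The sets $\mathcal W'_k=\bigcap_{O_l\ni k}W_l(k)$ form a neighborhood $\mathcal W'$ of $A$. Any family of tuples in $\mathcal W'$ over the boundary of a small simplex extends over the simplex in $\mathcal W$.

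Iterate the passage from $\mathcal W$ to $\mathcal W'$ a total of $\dim K+1$ times. Then subdivide $K$ finely and extend over successive skeleta, starting in the smallest neighborhood. Over a simplex, extend only those $H_i$ for which the simplex lies in $K_i$.
\end{proof}

We will also use the following \emph{coloring argument}. Given open covers $\mathcal U_0,\dots,\mathcal U_j$ of a compact subset of a $j$-manifold, there is a finite cover by the interiors of compact polyhedra colored $0,\dots,j$ such that polyhedra of the same color are disjoint and each one of color $c$ lies in a member of $\mathcal U_c$. To obtain it, slightly shrink the stars of the vertices in the barycentric subdivision of a fine triangulation.

\section{Families of characteristic foliations}\label{sec:fol}

In this section $D$ need not be convex or tight. We enlarge it slightly to a disk $\hat D$ and fix the foliation near $\Lambda$. We assume that its singular points there are $n=-\tb(\Lambda)$ radial sinks and $n$ radial sources, alternating along $\Lambda$. Write $\beta$ for the restriction of a contact form and $V$ for a vector field directing the foliation. The sign of a zero is the sign of the divergence of $V$ there.

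In a generic finite-dimensional family all zeros have finite multiplicity. A negative zero is then topologically a \emph{sink}, a \emph{saddle-node} or a \emph{saddle}. These have index $1,0,-1$ and $0,1,2$ outgoing separatrices, respectively. A small neighborhood of a zero is called its \emph{block}. In the block of a degenerate negative zero, the zeros of nearby fields and their outgoing separatrices lie on an invariant \emph{center curve}. The center curves form a $C^r$ family, with $r$ as large as we like.

The relative Euler class determines the number
\begin{equation}\label{eq:a}
a=\#\{\text{negative saddles}\}-\#\{\text{sinks in the interior of }D\}.
\end{equation}
For a tight disk it is the number of positive stabilizations.

A \emph{trap} is a compact subsurface $Y\subseteq\hat D$ such that $V$ points inwards along $\partial Y$ and has negative divergence for some area form on $Y$. We also require that every component meets $\Lambda$, and that $Y\setminus D$ consists of a half-disk at each of the $n$ sinks. A trap is \emph{connecting} if one of its components contains two sinks of $\Lambda$. Traps persist under $C^0$-small changes of $V$ and its divergence.

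If the flow $\phi_T$ of $V$ strictly contracts an area form $\omega$ on a compact set, then $V$ has negative divergence there for
\begin{equation}\label{eq:average}
\textstyle\int_0^T\phi_t^*\omega\,dt.
\end{equation}
This applies, for large $T$, to a finite union of traps, and to a finite graph made of negative zeros and leaves joining them.

\subsection{Overtwisted disks near a surface}
Call a disk or sphere $S$ \emph{locally loose} if $U\setminus S$ is overtwisted for every neighborhood $U$ of $S$.

\begin{lemma}\label{lem:loose}
The surface $S$ is locally loose if
\begin{enumerate}
\item[(i)] a non-closed leaf has a regular point in one of its limit sets, or
\item[(ii)] $S$ contains a circle made of negative zeros and leaves joining them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near the regular point take coordinates with $\xi=\ker(dz-y\,dx)$ and $S=\{y=0\}$. The leaf makes consecutive passes at arbitrarily close heights $z_1,z_2$. On a graph $y=h(x,z)$ the leaves solve $dz/dx=h$. Choose a small compactly supported $h$, of one sign, whose holonomy takes $z_2$ to $z_1$ and makes the resulting closed leaf hyperbolic. This leaf survives a further small push that makes the disk it bounds disjoint from $S$. Every neighborhood of that disk is overtwisted.

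(ii) By \eqref{eq:average} we may assume $d\beta<0$ near the circle. The Reeb flow then gives coordinates in which the contact form is $\beta-dz$. Smooth the circle, keeping $\int\beta=0$, and lift it to a Legendrian knot at small positive height. The lift has $\tb=0$ and bounds a disk parallel to $S$.
\end{proof}

The next lemma is responsible for the last degree of our range. It is related to the pinwheel criterion of Honda--Kazez--Mati\'c \cite{HKM}.

\begin{lemma}\label{lem:exceptional}
Suppose that the zeros and closed leaves of $D$ are nondegenerate. Suppose that every saddle connection starts at a negative saddle whose other outgoing separatrix ends at a sink. Finally, suppose that every sink is joined to $\Lambda$ by a chain of negative saddles whose outgoing separatrices both end at sinks. Then $D$ is tight or locally loose.
\end{lemma}

\begin{proof}
Assume that $D$ is not locally loose. By Lemma \ref{lem:loose}, all leaves converge to zeros and there is no cycle of connections. Choose a transverse vector field that is contact near $\Lambda$, near the zeros, and near the connections between negative saddles. It defines a thin ball $N=D\times[-\eps,\eps]$. The rounded boundary of $N$ is convex. It is tight, because it can be pushed outwards off $D$. We show that $N$ is tight.

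By an arbitrarily small perturbation, break each connection ending at a negative saddle $h$ towards the separatrix of $h$ that ends at a sink. This takes effect on all levels of $N$ at once. Only retrograde connections $h_i\to p_i$ remain. Further small perturbations let us cross them in any order we choose.

Contract a forest of negative separatrices so that the sinks on $\Lambda$ are the only ones left. The remaining negative saddles are then edges drawn in $D$. Those other than the $h_i$ are the same on the top and bottom of $N$. The edge of $h_i$ is an arc $x_i^-$ from a sink $u_i$ to $v_i^-$ on the bottom, and an arc $x_i^+$ from $u_i$ to $v_i^+$ on the top. Here $v_i^\pm$ are the ends of the unstable separatrices of $p_i$, and they may coincide. All these arcs can be drawn with disjoint interiors, with $x_i^-$ and $x_i^+$ adjacent at $u_i$. By the crossing lemma, we can orient $\Lambda$ so that, starting from $u_i$, the end of $x_i^-$ always precedes that of $x_i^+$.

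The negative region of $\partial N$ retracts onto the following graph $T$. Its vertices are the sinks and the faces of the bottom graph. Its edges are the top edges, together with an edge from each sink to the face containing the next source. (That edge rounding gives the next source, rather than the previous one, can be read off from a single nontrivial bypass with $n=3$, which is tight.) Since $\partial N$ is tight, $T$ is a tree, and the top and bottom graphs are forests.

Each arc $x_i^\pm$ cuts off a half-disk not containing $x_i^\mp$. Choose a minimal one. It contains no other pair $x_l^\pm$, since one of the two half-disks of that pair would be smaller. Turning $N$ upside down if necessary, assume that it is cut off by $x_i^+$, and drop the index $i$. The half-disk meets $\Lambda$ in $[v^+,u]$. Among the sinks joined to $u$ by edges in it other than $x^+$, let $u'$ be closest to $v^+$; possibly $u'=u$. We have $u'\neq v^+$ because $T$ has no cycle.

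A path of bottom edges joins the ends of $J=[u',v^-]$. Let $J$ contain $q+1$ sinks, and let $\nu+1$ bottom edges have both ends in $J$. These edges enclose $\nu+1$ faces, and $\nu$ edges of $T-x^+$ join two sinks of $J$. The sinks of $J$ and these faces therefore span a subforest of $T-x^+$ with $q+\nu+2$ vertices and $q+\nu$ edges. It has two components. By the choice of $u'$, it meets the rest of $T-x^+$ only at $v^-$. So the component missing $v^-$ is a whole component of $T-x^+$, and it must contain $u$. Hence $T-x^++x^-$ is a tree.

This is the graph of the ball obtained by crossing $h_i\to p_i$ last and stopping just before it. That ball thus has tight boundary, and $N$ is obtained from it by a trivial bypass. Induction on the number of connections reduces us to an invariant neighborhood of a convex disk without closed dividing curves. This is tight.
\end{proof}

\subsection{General position}
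Ordinary transversality is not sufficient for our purpose, because a saddle-node can capture many separatrices at no cost in codimension. We get around this by making the captured band very thin.

\begin{proposition}\label{prop:cover}
Let $K$ be a ball of dimension $j\leq a$. Let $\xi_k$, $k\in K$, be overtwisted contact structures that agree near $\Lambda$. Suppose that $Y_0$ is a connecting trap for all $k$ near $\partial K$. After a homotopy of the family, fixed near $\Lambda$ and near $\partial K$, the ball $K$ is covered by the interiors of finitely many compact polyhedra of two kinds:
\begin{itemize}
\item sets $P_l$, each with a surface $Y_l$ that is a connecting trap for all $k\in P_l$;
\item sets $Q_l$, each with a continuous family of overtwisted disks $\Delta_l(k)\subseteq M\setminus D$.
\end{itemize}
The disks $\Delta_l(k)$ are pairwise disjoint for each $k$, and only $P_0$ meets $\partial K$.
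\end{proposition}

\begin{proof}
First observe that a compact set of parameters where $D$ is locally loose can be covered by sets $Q_l$, with disks as close to $D$ as we wish. To see this, choose $j+1$ finite covers by open sets carrying families of overtwisted disks off $D$. Take the disks of each cover closer to $D$ than all earlier ones, and apply the coloring argument.

Let $P_0$ be a collar of $\partial K$, and make the family generic outside a smaller collar. The sum over all zeros of the multiplicity minus one is an upper semicontinuous function of $k$. By multijet transversality, its level $\nu$ is a submanifold of codimension $\nu$, along which the zeros vary smoothly. We cover these strata in order of decreasing $\nu$.

At each stage the uncovered part of the stratum is compact. For $\nu\geq1$ we treat it in finitely many small compact pieces $P$. Every modification will leave the family unchanged near the zeros and create no new zeros. It will be supported close to $D$ and will change $V$ and its divergence by arbitrarily little. So the strata and all earlier choices are preserved.

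\emph{The case $\nu\geq1$.} In the block of each negative saddle-node choose coordinates, for $k$ near $P$, in which $D=\{z=0\}$, the center curve is $\{y=z=0\}$, and
\[
\beta=v\,dy+\lambda y\,dx,\qquad\lambda>0.
\]
For $k\in P$ we may assume that $v(x,0)\geq0$, with equality only at $x=0$. Add $\rho\,dy$ to the contact form $\alpha$, where $\rho\geq0$ is a small bump function that is positive at the origin for $k\in P$. This gives an auxiliary family with no negative saddle-nodes over $P$. Call the segments $\{y=z=0\}\cap\operatorname{supp}\rho$ the \emph{slits}.

Call an outgoing separatrix of a negative saddle \emph{blocked} if it meets a slit or ends at a zero other than a sink. Each alternative says that it coincides with one of finitely many given leaves. Along the stratum, this is a countable union of conditions of codimension one. The conditions for different separatrices are independent, since they can be varied by changing the holonomy in disjoint flow boxes outside the blocks. The stratum has dimension less than $a$. After a generic perturbation outside the blocks, fewer than $a$ separatrices are blocked at each $k\in P$.

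Suppose that $D$ is not locally loose for the auxiliary structure at $k$. By Lemma \ref{lem:loose}(i), unblocked separatrices end at sinks. By \eqref{eq:a}, the negative saddles with no blocked separatrix outnumber the interior sinks. The graph they form has no cycle, by Lemma \ref{lem:loose}(ii), so it contains a path between two sinks of $\Lambda$. A thin neighborhood of this path and of the sinks of $\Lambda$ is a connecting trap that misses the slits. Together with the first paragraph, this gives the required cover of $P$ for the auxiliary family.

Now replace $\rho\,dy$ by $F\,dy$, where
\[
F=\rho\cdot\big(1-\chi((y^2+z^2)/\eta^2)\big)
\]
and $\chi$ is a cutoff function equal to $1$ near $0$. The coefficient of $\alpha\wedge dF\wedge dy$ is $\pm(\alpha(\partial_x)F_z-\alpha(\partial_z)F_x)$, and $\alpha(\partial_x)=O(|y|+|z|)$. This coefficient is therefore $O(\|\rho\|_{C^1})$, uniformly in $\eta$. Hence $\alpha+tF\,dy$ is contact for $t\in[0,1]$. The changes in $V$ and its divergence satisfy the same bound.

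In the block, zeros can occur only on $y=0$, and $F$ vanishes near that curve. So the zeros are the original ones. For small $\eta$, the new family agrees with the auxiliary one on all the traps and overtwisted disks just chosen. Finally, smooth the form $F\,dy$, which is supported away from the zeros.

\emph{The case $\nu=0$.} There are no slits. Make the family generic near the uncovered set. Suppose that at $k$ there is no connecting trap and $D$ is not locally loose. The count above shows that at least $a$ negative saddles have a blocked separatrix. Thus $j=a$, such parameters form a countable set, and these $a$ connections are the only degeneracies at $k$. Equality in the count means that every sink is joined to $\Lambda$ by unblocked saddles. Lemma \ref{lem:exceptional} shows that $D$ is tight at $k$.

Tightness is an open condition. Among the parameters without a connecting trap, the locally loose ones therefore form a compact set, which we cover as before. What remains of them is compact and countable. Cover it by finitely many disjoint small balls on which $D$ is tight and whose boundary parameters have connecting traps. Over each ball there is a family of overtwisted disks in $M\setminus D$, because $D$ is tight. Remove slightly larger balls from all the other sets $Q_l$, and cover the rest of $K$ by sets $P_l$.
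\end{proof}

\section{Constructing families of bypasses}\label{sec:bypass}

\begin{theorem}\label{thm:bypass}
Let $\Lambda$ be a Legendrian unknot in a Darboux ball of an overtwisted $(M,\xi)$, with $a\geq1$ positive stabilizations. Then the space $\B(\{0\};M)$ of bypasses along $\alpha_0$ is $(a-1)$-connected.
\end{theorem}

\begin{proof}
Choose a tight convex spanning disk $D$ as in Section \ref{sec:fol} that contains $H$. Let $p$ be a source of $\Lambda$ outside $H$, and number the sinks of $\Lambda$ starting from $p$. Let $\Lambda^\circ$ be $\Lambda$ minus a small open arc around $p$.

Let $K$ be a ball of dimension $j\leq a$, with a family of bypasses given over $\partial K$. The space of smooth half-disks is contractible. So there are diffeomorphisms $f_k$, $k\in K$, fixed near $\Lambda$, that take $H$ to the given bypasses for $k\in\partial K$. Put $\xi_k=f_k^*\xi$. We must extend the constant bypass $H$ over $\partial K$ to a family of bypasses for $\xi_k$. By Gray stability we may first change $\xi_k$ by a homotopy.

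We may assume that, for $k$ near $\partial K$, we have $\xi_k=\xi$ on a neighborhood $W_0$ of $\Lambda^\circ\cup H$ of the type in Lemma \ref{lem:contr}(b). Apply Proposition \ref{prop:cover} with a trap $Y_0\subseteq W_0$ around the interior side of $H$. Over $\partial K$, everything below takes place in $W_0$.

\emph{Step 1: nested traps.} A partition of unity and the barycentric subdivision of the nerve give compact polyhedra $K_\sigma\subseteq\bigcap_{l\in\sigma}\operatorname{int}P_l$. Together with the $Q_l$ they cover $K$, and $K_\sigma\cap K_\tau=\emptyset$ unless $\sigma$ and $\tau$ are nested. Smooth and slightly enlarge the unions $\bigcup_{l\in\sigma}Y_l$. This gives connecting traps $Y_\sigma$ with $Y_\sigma\subseteq\operatorname{int}Y_\tau$ for $\sigma\subsetneq\tau$.

If $D$ is not locally loose, Lemma \ref{lem:loose} shows that the attractor of a trap is a forest, so the trap is a union of disks. Hence any $K_\sigma$ for which $Y_\sigma$ is not a union of disks can be covered by further sets $Q_l$, with overtwisted disks closer to $D$ than the earlier ones. We discard those $\sigma$.

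The components of the remaining $Y_\sigma\cap D$ are polygons. A polygon containing $s$ sinks of $\Lambda$ has $s$ \emph{sides} in the interior of $D$. Let $I(\sigma)$ be the set of sinks of $\Lambda$ that are not first in their polygon. This set is nonempty, increases with $\sigma$, and contains $s-1$ sinks of each polygon.

Fix a neighborhood $U$ of $D$ missing all overtwisted disks chosen so far, and trim the half-disks $Y_\sigma\setminus D$ to lie in it. Steps 2 and 3 take place in $U$.

\emph{Step 2: balls and spheres.} By \eqref{eq:average} we may assume that $d\beta_k<0$ on $Y_\sigma$ for $k$ near $K_\sigma$. Choose tubular neighborhoods of $\hat D$ in which the contact form is $\beta_k-dz$ over these traps. Let $N_\sigma(k)$ be $Y_\sigma\times[-\eps_\sigma,\eps_\sigma]$ with corners rounded, where $\eps_\sigma$ increases with $\sigma$. Scale $V$ so that $L_V\beta_k=-\beta_k$. Then $V-z\partial_z$ is a contact vector field, tangent to $\Lambda$ and transverse to $\partial N_\sigma$. So $N_\sigma$ is a union of tight balls with convex boundary and dividing set $\partial Y_\sigma$.

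For each side of a polygon of $Y_\sigma$, except the side facing $p$, draw a parallel arc just inside the polygon. Arcs belonging to nested index sets are disjoint. The half-disks that they cut off away from $p$ are thus nested or disjoint. Enlarge each half-disk beyond $\Lambda$ and the traps, and thicken it to a ball of height greater than all the $\eps_\tau$. Make both enlargements increase with the half-disk.

The boundaries of these balls are disjoint spheres. For $\sigma\subseteq\tau$, a sphere of $\sigma$ meets $N_\tau$ in one vertical disk, whose boundary crosses the dividing set twice. For $\tau\subsetneq\sigma$ it misses $N_\tau$. Replace each sphere by $j+1$ thin parallel \emph{shells} $\NS^2\times[0,1]$, colored $0,\dots,j$.

We arrange that these shells meet each $\partial N_\tau$ in annuli ruled by Legendrian circles. First adjust the annuli to follow the leaves near the dividing set. Write the invariant contact form near $\partial N_\tau$ as $\gamma+g\,dt$, and keep $g$ fixed. Consider the forms $\gamma$ that satisfy the contact condition, vanish on the ruling circles, and are unchanged near $g=0$. They form a convex set, which is nonempty by Legendrian realization. We can therefore choose them continuously in $k$. Giroux's theorem realizes them by an isotopy in a thin collar of $\partial N_\tau$, fixed near the dividing set. We move $\partial N_\tau$ and the shells by this isotopy, keeping $\hat D$ fixed, and cut it off outside a neighborhood of $K_\tau$.

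\emph{Step 3: tight spheres or overtwisted disks.} Fix a color and a parameter $k$, and let $\tau$ be maximal with $k\in K_\tau$. Consider the shells of this color belonging to the sets $\sigma$ with $k\in K_\sigma$. In each one, choose a sphere whose part outside $N_\tau$ is a convex disk bounded by a ruling circle.

If one of these disks is overtwisted, we get an overtwisted disk in its shell, outside $N_\tau\cup\Lambda$. Otherwise each disk has one dividing arc and is the core of a contact $2$-handle. Attaching such a handle to a tight sphere amounts to removing a Darboux ball from a collar. So all the chosen spheres are tight. Either alternative persists near $k$, with the spheres still meeting the boundaries of the balls in ruling circles.

The coloring argument now covers $\bigcup K_\sigma$ by polyhedra, each carrying either a family of overtwisted disks or a full collection of tight spheres. Objects chosen over different polyhedra are disjoint at every parameter. Add the polyhedra of the first kind to the $Q_l$. Let $K'\subseteq\bigcup K_\sigma$ be the union of those of the second kind. Then $\partial K\subseteq K'$, and $\partial K$ misses all the $Q_l$.

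For $k\in K'$, let $A_k$ be the union of the $N_\sigma(k)$ with $k\in K_\sigma$ and of all their chosen tight spheres. This defines a closed set $A\subseteq K'\times M$ that misses all the chosen overtwisted disks.

\emph{Step 4: bypasses at the sinks.} Let $\alpha_i\subseteq\Lambda$ be a very short arc around the $i$-th sink. Put $I(k)=I(\tau)$, with $\tau$ maximal as above. We check the hypothesis of Lemma \ref{lem:select}.

Consider the component of $A_k$ containing a polygon of $Y_\tau$ with $s$ sinks. It is a tight ball with disjoint tight disks attached. Enclose each disk between two nearby convex disks. By the uniqueness of tight balls, the enclosed region is a contact $2$-handle. Thus the component has arbitrarily small neighborhoods $Z$ that are tight spheres with balls removed. Each boundary sphere of $Z$ either misses $\Lambda$, or meets it in the two ends of one side of the polygon. In the second case, that side lies on its dividing curve.

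Fill the boundary spheres with standard balls in $\ker(dz+x\,dy-y\,dx)$. In the second case, identify the side with half of the equator. Then $\Lambda$ continues along a diameter, and the polygon continues along half of the equatorial disk. We obtain a Legendrian unknot in the tight $\NS^3$. It bounds a convex disk whose negative region is the polygon and whose positive region consists of $s$ half-disks. So it is the standard unknot with $s-1$ positive stabilizations. Since $I(k)$ contains $s-1$ sinks of the polygon, Lemma \ref{lem:contr}(b) applies to $Z$.

Lemma \ref{lem:select} now gives disjoint bypasses $H_i(k)$ along $\alpha_i$, for $k\in K'$ and $i\in I(k)$. They miss the chosen overtwisted disks and lie in $W_0$ over $\partial K$.

\emph{Step 5: the bypass along $\alpha_0$.} Apply Lemma \ref{lem:select} again, to the single arc $\alpha_0$ and the sets
\[
A'_k=\Lambda^\circ\cup\textstyle\bigcup_{i\in I(k)}H_i(k).
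\]
The hypothesis holds by Lemma \ref{lem:contr}(b), because $I(k)\neq\emptyset$. We get a family of bypasses along $\alpha_0$ over $K'$ that misses the chosen overtwisted disks. Over $\partial K$ it lies in the contractible space $\B(\{0\};W_0)$, so we may assume that it equals $H$ there.

Triangulate $K$ compatibly with $K'$ and the $Q_l$. Extend the family over the remaining simplices in order of dimension. Over a given simplex, work in the complement of all the disks $\Delta_l(k)$ for which $Q_l$ contains the simplex. There is at least one such disk, and the family already avoids them over the boundary. Lemma \ref{lem:contr}(a) gives the extension.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}[Surjectivity]\label{lem:surj}
The inclusion \eqref{eq:main} is surjective on every $\pi_i$.
\end{lemma}

\begin{proof}
Fix an overtwisted disk $\Delta\subseteq M\setminus D$. A compact family of embedded disks that agree with $D$ near $\Lambda$ misses some small ball in $M\setminus D$ close to $\Lambda$. A smooth isotopy fixed near $D$ expands this ball over $\Delta$. Carrying the formal data along, we move any formal family off $\Delta$. There it is homotopic to a genuine family, by Theorem \ref{thm:El}.
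\end{proof}

\begin{lemma}[Injectivity]\label{lem:inj}
We have $\pi_i\Phi(\Lambda,p)=0$ for $1\leq i\leq m$.
\end{lemma}

\begin{proof}
Let $\Lambda_1$ be a stabilization of $\Lambda$ away from $p$, with bypass $H$. Then $\Lambda_1\cup H$ has a basis of neighborhoods that are standard neighborhoods of $\Lambda$. So there is a fiber sequence
\[
\Phi(\Lambda_1\cup H,\Lambda_1)\longrightarrow\Phi(\Lambda,p)\longrightarrow\Phi(\Lambda_1,p),
\]
in which the second map is stabilization. The fiber is the space of bypasses of $\Lambda_1$. The knot $\Lambda_1$ has at least $m+1$ stabilizations of the sign of $H$. Theorem \ref{thm:bypass}, applied after reversing the orientation if necessary, shows that the fiber is $m$-connected.

Hence stabilization is injective on $\pi_i\Phi$ for $1\leq i\leq m$, and so are all further stabilizations. By Theorem \ref{thm:FT}, every class dies after finitely many of them.
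\end{proof}

By \eqref{eq:loop}, the homotopy fiber of \eqref{eq:main} over $D$ is $(m-1)$-connected. The same holds with any other genuine disk as base point. Together with Lemma \ref{lem:surj}, this proves Theorem \ref{thm:main}.\qed

\section{Sharpness and applications}\label{sec:sharp}

\subsection{Two overtwisted disks in $\RP^3$}
In polar coordinates on $\NS^2$, and for small $\eps>0$, put
\[
V=-\eps\sin3\theta\,\partial_\theta-\sin^2\theta\cos\theta\sin2\phi\,\partial_\phi.
\]
The north pole is a sink and the south pole is a source. The circle $\theta=\pi/3$ contains two sources, and negative saddles at $\phi=0,\pi$. The circle $\theta=2\pi/3$ contains two sinks, and positive saddles at $\phi=0,\pi$. There are two retrograde connections, along these meridians.

Pushing the sphere up at both connections, or down at both, sends the two negative separatrices to different sinks. This gives tight convex spheres. Pushing it up at one and down at the other sends them to the same sink. This gives overtwisted convex spheres $S_1$ and $S_2$.

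The antipodal map reverses both $V$ and the area form. So the contact germ on $\NS^2\times\R$ can be chosen invariant under $(x,t)\mapsto(-x,-t)$, together with its coorientation and the spheres $S_i$. Take the quotient of a thin neighborhood of $\NS^2$ and glue in a tight ball. This defines $(\RP^3,\xi)$. An overtwisted disk in a one-sided collar of $S_i$ projects to an overtwisted disk $\Delta_i\subseteq\RP^3$.

\begin{proposition}\label{prop:RP}
The lifts of $\Delta_1$ and $\Delta_2$ to $\NS^3$ are not contact isotopic.
\end{proposition}

\begin{proof}
We reduce this to Theorem \ref{thm:Vo}, using movies of spheres as in \cite{Vo}.

The double cover consists of two tight balls separated by two bypasses with disjoint attaching arcs, each of which alone disconnects the dividing circle. There is only one such configuration. Indeed, let the arcs meet the circle at $p_1,p_2,p_3$ and $q_1,q_2,q_3$, with their first halves in the positive region. Nontriviality fixes the cyclic order of the $p_i$. The first bypass produces three circles, and the second must join them. So the $q_i$ lie in three different intervals between the $p_i$. Disjointness then forces the order $p_1,q_3,p_2,q_1,p_3,q_2$.

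Suppose that the two lifts are isotopic. We show that any two overtwisted disks $\Delta,\Delta'$ in any contact $\NS^3$ are then isotopic. Take a generic path, $s\in[0,1]$, of sweepouts $S_{s,t}$ of the complement of two small Darboux balls. Call $s$ \emph{ordinary} if some $S_{s,t}$ has overtwisted disks on both sides. Since disjoint overtwisted disks are isotopic, all such disks determine one isotopy class $o(s)$. It is locally constant on the open set of ordinary values. Choose the ends of the path so that $o(0)=[\Delta]$ and $o(1)=[\Delta']$.

Let $s$ be a value that is not ordinary. Then no level is locally loose. By Lemma \ref{lem:loose} and genericity, all leaves on all levels converge to zeros. By Colin's theorem some level $S$ is not tight, although the convex spheres close to $S$ and disjoint from it are tight. The foliation of $S$ has codimension at most two.

If $S$ had no retrograde connection, it would be convex \cite{Gi00}, hence tight. Suppose that it has exactly one. There is at most one other degeneracy, a saddle-node or a non-retrograde connection. Using a transverse field that is contact near it, we remove it on all nearby levels at once, as in Lemma \ref{lem:exceptional}. A saddle-node is split into two zeros. A connection adjacent to the retrograde one is broken so as to create no new retrograde connection: towards the other separatrix if it enters the negative saddle, and towards the side of the retrograde leaf if it leaves the positive saddle. (If it does both, these rules agree, since no leaf spirals.) A neighborhood of $S$ is now one bypass between tight spheres. So $S$ is tight, a contradiction.

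Thus $S$ has two retrograde connections and no other degeneracy. If they share a saddle, split it by creating an elliptic--hyperbolic pair. We obtain two disjoint bypasses. Both intermediate spheres are overtwisted, since otherwise $S$ would be tight. The two complementary balls are tight, since $s$ is not ordinary. This is the configuration above.

On the two sides of $s$ the connections are crossed in opposite orders. So the nearby values are ordinary, and the two values of $o$ correspond to the lifts of $\Delta_1$ and $\Delta_2$. By assumption they agree. Hence $o(0)=o(1)$, contradicting Theorem \ref{thm:Vo}.
\end{proof}

\subsection{An index bundle}
Let $V_k$, $k\in K$, be a family of characteristic foliations on $D$ as in Section \ref{sec:fol}. Assume that $K$ is a compact manifold and that all zeros have finite multiplicity. Let $C^0_k$ be the space of real functions on the sinks that vanish on $\Lambda$. Let $C^1_k$ be the sum of the unstable lines $\ell_h$ of the negative saddles. We make sense of $C^1-C^0$ as a virtual bundle over $K$.

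Call a continuous family of measures \emph{admissible} if the closure of its support in $K\times D$ consists of sinks. The block of a sink carries an admissible family of probability measures, by induction on the multiplicity $\nu$. Where the block contains a zero of multiplicity $\nu$, take the Dirac mass. On the complement of this closed set, patch the families given by the induction with a partition of unity.

Take a small neighborhood $\mathcal N\subseteq K\times D$ of the negative zeros. Choose a continuous function $\varphi\geq0$ on $\mathcal N$ that vanishes near these zeros and blows up non-integrably at the frontier. A \emph{half-edge} $\gamma$ is an outgoing separatrix of a negative saddle, continued through saddle-nodes until it reaches a sink or leaves $\mathcal N$. Near a degenerate zero it runs along the center curve.

Put $w(x)=\exp(-\int^x\varphi\,ds)$ along $\gamma$. If $\gamma$ reaches a sink $e(\gamma)$ inside $\mathcal N$, let $w_\gamma=w(e(\gamma))$. Otherwise let $w_\gamma=0$. Suppose we are given an admissible family of nonnegative measures $\kappa_k(x)$, indexed by the points $x$ of half-edges with $\varphi(x)>0$; for instance $\kappa=0$. Define
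\[
P_\gamma=w_\gamma\delta_{e(\gamma)}+\int_\gamma\kappa_k(x)\,\varphi w\,ds,
\qquad (d_ku)_h=\big(P_{\gamma^+}u-P_{\gamma^-}u\big)\,e_h .
\]
Here $\gamma^\pm$ are the half-edges of $h$, and $e_h\in\ell_h$ is the unit vector along $\gamma^+$. Choose finitely many admissible families $\mu_1,\dots,\mu_N$ such that $d_k\oplus\mu\colon C^0_k\to C^1_k\oplus\R^N$ is injective for all $k$, and let $\E_k$ be its cokernel.

To see that this is possible and gives a vector bundle, fix $k_0$ and take blocks inside $\{\varphi=0\}$. For $k$ near $k_0$, sinks and saddles alternate along the center curve of each block. A half-edge that ends within its block has $P_\gamma=\delta_{e(\gamma)}$. We simplify $d_k$ in two steps.
\begin{itemize}
\item Restrict to functions with $d_ku=0$ at the saddles in blocks of index $\geq0$, and drop these saddles. Such functions are constant on each block of index $1$. Their values on blocks of index $0$ are determined by the remaining values.
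\item Divide by the functions supported in blocks of index $-1$, and by their images. This identifies all the lines $\ell_h$ within each such block.
\end{itemize}
Neither step changes the kernel or cokernel. The result is a map $C^0_{k_0}\to C^1_{k_0}\oplus\R^N$. It is continuous in $k$, because weights multiply when a half-edge is subdivided. It is injective if there is a $\mu_i$ concentrated on each block of index $1$. These reductions are transitive, so they make $\E$ a vector bundle of rank $a+N$.

Enlarging the list of $\mu_i$ adds trivial summands, and $\kappa$ can be scaled to zero. Hence the Stiefel--Whitney classes of $\E$ do not depend on $\kappa$ or $\mu$. If all zeros are nondegenerate and $\mathcal N$ is small, then $\E$ is stably $C^1-C^0$.

\begin{lemma}\label{lem:hall}
Let $D$ be tight, with zeros of finite multiplicity, and let $X$ be a nonempty set of interior sinks. Call a leaf \emph{$X$-bound} if every maximal broken trajectory starting with it ends in $X$. Then some negative saddle has exactly one $X$-bound outgoing separatrix.
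\end{lemma}

\begin{proof}
By tightness and Lemma \ref{lem:loose}, all leaves converge to zeros. There is no directed cycle of connections, since it could be perturbed to a closed leaf. A leaf that is not $X$-bound ends either at a sink outside $X$, or at a zero with an outgoing leaf that is not $X$-bound.

Work upwards from the sinks, making small changes of holonomy and removing positive saddle-nodes. In this way we lead every outgoing negative separatrix that is not $X$-bound to a sink outside $X$. Then perturb to a Morse--Smale foliation with the same sinks and saddles. The $X$-bound separatrices still end in $X$. If the lemma failed, $X$ would lie in components of the negative region that miss $\Lambda$. This would give a closed dividing curve on a tight disk.
\end{proof}

\begin{proposition}\label{prop:SW}
If $D$ is tight for all $k\in K$, then $w_{a+1}(\E)=0$.
\end{proposition}

\begin{proof}
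We find $\kappa$ for which every $d_k$ is injective. Then $\E$ is stably the rank $a$ bundle $\coker d$.

\emph{Charts.} Fix $k_0$, blocks inside $\{\varphi=0\}$, and a small neighborhood of $k_0$. We call this a chart. For $k$ in the chart and a half-edge $\gamma$, define a set of sinks $R(\gamma)$. If $\gamma$ ends within its own block, put $R(\gamma)=\{e(\gamma)\}$. Otherwise it leaves the block near a separatrix of $V_{k_0}$. Then $R(\gamma)$ consists of all sinks in the blocks reached from that separatrix by broken trajectories of $V_{k_0}$. In both cases, $R(\gamma)$ contains every sink reached from $\gamma$ by a broken trajectory of $V_k$.

Partition the sinks into \emph{classes} as follows. Start with singletons. Merge two classes whenever a saddle has $R(\gamma^+)$ in one and $R(\gamma^-)$ in the other, and repeat until no further merge is possible. Call $\gamma$ \emph{unambiguous} if $R(\gamma)$ lies in one class.

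The sinks of a block always lie in one class. Those of a block of index $\leq0$ join the class of any unambiguous half-edge leaving the block. So whether a half-edge leaving a block is unambiguous depends only on the separatrix of $V_{k_0}$ that it follows. Along the unambiguous separatrices, let $\kappa^{k_0}$ be an admissible probability measure on the block of a sink of $V_{k_0}$ that they reach. Along the others let $\kappa^{k_0}=0$.

A class $X$ missing $\Lambda$ is formed by $|X|-1$ merging saddles. There is one more saddle, with one half-edge satisfying $R(\gamma)\subseteq X$ and the other ambiguous. If $X$ meets a block of index $1$, this follows from Lemma \ref{lem:hall} at $k_0$. Otherwise $X$ consists of the sinks of one block, and an outermost saddle of that block will do. Different classes give different saddles.

\emph{Patching.} Cover $K$ by finitely many charts and triangulate it finely. Assign a chart to each open top-dimensional simplex. Cover the codimension one skeleton by much smaller charts with smaller blocks, subdivide it, and continue. This gives a partition of unity $t_q$ for which the charts active at any point are linearly ordered from coarse to fine. The center and blocks of a finer chart lie in the domain and blocks of a coarser one. For a half-edge that leaves its block in every active chart, the sets $R_q(\gamma)$ then decrease. Put $\kappa=\sum t_q\kappa^q$.

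\emph{Injectivity.} Let $d_ku=0$. We claim that $u$ has constant sign ($+$, $0$ or $-$) on every class of every active chart. We use induction on the chart, from coarse to fine, and then on the merges.

Suppose that $R_q(\gamma)$ lies in a set $X$ on which $u$ is already known to have constant sign. If $\gamma$ ends within its block in some active chart, then $P_\gamma=\delta_{e(\gamma)}$ and $e(\gamma)\in X$. Otherwise $P_\gamma\neq0$, because $\gamma$ is unambiguous for chart $q$. Its Dirac term, and the terms from chart $q$ and finer charts, are supported in $X$. A nonzero term from a coarser chart is supported in a class of that chart containing $R_q(\gamma)$, where $u$ has the same sign. So in all cases $P_\gamma u$ has the sign of $u$ on $X$. At a merging saddle, the equation $P_{\gamma^+}u=P_{\gamma^-}u$ now proves the inductive step.

If $u\neq0$, we may assume that $S=\{u>0\}$ is nonempty. It is a union of classes of the coarsest chart, all missing $\Lambda$. As counted above, at least $|S|$ saddles have a half-edge with $R(\gamma)\subseteq S$. At these saddles both numbers $P_{\gamma^\pm}u$ are positive. So each of their half-edges either ends at a sink of $S$, or is unambiguous for some chart with its class in $S$. All their broken trajectories therefore end in $S$.

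In a nearby Morse--Smale foliation these saddles form a graph with vertex set $S$ and at least $|S|$ edges. This graph has a cycle, which gives a closed dividing curve and contradicts tightness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We use $(M,\xi)=(\RP^3,\xi)$. A tight disk lies in a Darboux ball, so after a contact isotopy it lies in a small ball $B$ missing $\Delta_1\cup\Delta_2$. Orient $\Lambda$ so that $a=m$.

Suppose that \eqref{eq:main} is injective on $\pi_m$. By Theorem \ref{thm:main} and \eqref{eq:loop}, the base component of $\Phi(\Lambda,p)$ is then $(m+1)$-connected. This statement involves only $\Lambda$. We may therefore take $D$ to have a Morse--Smale foliation as in Section \ref{sec:fol}.

\emph{A torus of germs.} In a flow box insert a sink, a source, and a disk on whose boundary the vector field has degree $-2$. In that disk use the loop of fields $\overline{\zeta^2-e^{2i\theta}}$, interpolated to $\bar\zeta^2$ near the boundary. Perturb it so that the saddle $e^{i\theta}$ is negative and the saddle $-e^{i\theta}$ is positive. The unstable line of the negative saddle is $e^{-i\theta/2}\R$, a M\"obius bundle.

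Doing this independently in $m+1$ flow boxes gives a family of contact germs along $D$, parametrized by $T=(\NS^1)^{m+1}$. The relative Euler class is unchanged. The bundle $\E$ is stably a sum of $m+1$ M\"obius bundles, one for each factor. So
\begin{equation}\label{eq:w}
\langle w_{m+1}(\E),[T]\rangle=1.
\end{equation}

Since $D$ contracts to $p$, the germs extend to plane fields $\eta_\theta$ that equal $\xi$ near $\Lambda$ and outside $B$, and such that the family is null-homotopic relative to $p\cup(M\setminus B)$. We can also arrange that $\eta_0$ is homotopic to $\xi$ relative to $\Lambda\cup(M\setminus B)$. For this, first attach to $T$ a path of plane field germs ending at the germ of $\xi$, and use its endpoint as the base point.

\emph{A homotopy between two realizations.} Let $\X_\theta(\Lambda)$ and $\X_\theta(p)$ be defined as in Section \ref{sec:prelim}, with homotopy fibers taken over $\eta_\theta$. By Theorem \ref{thm:El}, their subspaces in which $\Delta_i$ is kept fixed are contractible. This gives sections $y_1,y_2$ of $\X_\theta(\Lambda)$ over $T$. Both lie in the component of $\xi$.

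The structure $\xi$, together with the null-homotopy of $\eta$, is a section of $\X_\theta(p)$ lying in both contractible subspaces. So the images of $y_1$ and $y_2$ in $\X_\theta(p)$ are homotopic. The homotopy fixes $\Delta_1$ during its first half, passes through $\xi$, and fixes $\Delta_2$ during its second half.

The map $\X(\Lambda)\to\X(p)$ has a homotopy section. Its restriction to the components of $\xi$ therefore has connected fiber, namely the base component of $\Phi(\Lambda,p)$. This fiber is $(m+1)$-connected and $K=T\times[0,1]$ has dimension $m+2$. Hence the homotopy lifts relative to its ends. We obtain structures $\xi_k\in\C(\Lambda)$, $k\in K$. We may assume that they induce the given germs on both ends and are generic in between.

\emph{The contradiction.} The isotopy classes of overtwisted disks in the double covers of $(M,\xi_k)$ form a covering space of $K$. By the construction and Proposition \ref{prop:RP}, it has two everywhere distinct sections $o_1,o_2$. Over the $i$-th end, $o_i$ is the class of a lift of $\Delta_i$.

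Suppose that $B$ is overtwisted for $\xi_k$. Its two lifts are disjoint and both overtwisted. So all the overtwisted disks in them have one isotopy class $o(k)$, which is locally constant in $k$. Over the $i$-th end $o(k)=o_i$, because $B$ misses $\Delta_i$.

The closed set of parameters where $D$ is not tight thus splits into disjoint closed sets $K_1=\{o=o_1\}$ and $K_2=\{o\neq o_1\}$. The first misses the second end, and the second misses the first end. Choose a closed hypersurface $T'\subseteq K$ separating $K_1$ and the first end from $K_2$ and the second end. Then $T'$ is homologous to $T$, and $D$ is tight over $T'$. Proposition \ref{prop:SW} gives $\langle w_{m+1}(\E),[T']\rangle=0$, contradicting \eqref{eq:w}.\qed

\subsection{Proof of Corollary \ref{cor:unknots}}
The inclusion \eqref{eq:main} is equivalent to the map of loop spaces induced by the inclusion of long Legendrian unknots into long formal ones \cite[Section 6.3]{FFPS}. So Theorems \ref{thm:main} and \ref{thm:sharp} give the statement for long knots.

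Both $\mathcal L(\Lambda)$ and $F\mathcal L(\Lambda)$ fiber over the space of contact frames, with the spaces of long knots as fibers. These fibrations have a common homotopy section, obtained by carrying $\Lambda$ along in a small Darboux ball. The long exact sequences therefore split compatibly, and the result follows.\qed

\end{document}
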